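\documentclass[11pt,fleqn,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{P}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\SIC}{SIC}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Ccal}{\mathcal{C}}

\begin{document}

\title{A Short Proof of the Optimal XOR Lemmas\\ for Information Complexity}
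\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\IC_\epsilon(F)$ for the information complexity of a communication
problem $F$ with error $\epsilon$, and $F^{\oplus n}$ for the XOR of $n$
copies of $F$. Sherstov (2026) recently determined
$\IC_\epsilon(F^{\oplus n})$ up to an absolute constant factor, for all $n$
and all $0\leq\epsilon\leq1/3$. It is $\Theta(n\IC_{\epsilon/n}(F))$ when $F$
is total and not of the form $f(x)\oplus g(y)$, and it is
$\Theta(\IC_\epsilon(F)+n\SIC_{\epsilon/n}(F))$ for every partial $F$, where
$\SIC$ refers to protocols that leave the answer XOR-shared between the
parties.

We give a short, self-contained proof of both theorems in full generality.
A martingale turns a protocol for $F^{\oplus n}$ into a protocol for $F$ that
aborts with constant probability but errs with probability $O(\epsilon/n)$,
and the parties start over whenever it aborts. For partial functions, the
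only addition is a way to agree on aborting that reveals $O(\epsilon/n)$ bits.
The recursive decomposition, discrepancy, factorization norms, and geometric
rounding of the original proof are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that Alice holds $x\in\Xcal$, Bob holds $y\in\Ycal$, and they run a
randomized protocol $\pi$ with public randomness $R$ and transcript $M$. When
the input $(X,Y)$ is drawn from a distribution $\mu$, the amount that they
learn about each other's inputs is the \emph{internal information cost}
\[
  \IC(\pi,\mu)=I(M;X\mid Y,R)+I(M;Y\mid X,R).
\]
Minimizing $\max_\mu\IC(\pi,\mu)$ over the protocols that compute $F$ with
worst-case error at most $\epsilon$ gives the \emph{information complexity}
$\IC_\epsilon(F)$. This measure was developed
in~\cite{CSWY01,BYJKS04,BBCR10,Bra15}, largely because it behaves well when
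many instances of a problem are solved together.

The obvious way to compute the XOR of $n$ instances with error $\epsilon$ is
to solve each one with error $\epsilon/n$. An optimal XOR lemma says that
nothing is substantially better. To prove one, we must turn a protocol for $n$
instances into a protocol for one instance while dividing \emph{both} the
information cost and the error by $n$. The first division has long been
understood. The second was achieved in full only recently, by
Sherstov~\cite{She26}. The purpose of this paper is to show that it has a
simple proof.

\subsection{Our results}\label{subsec:results}

Boolean values are written as $\pm1$, so that XOR is multiplication. We
reprove the main results of~\cite{She26} for total and for partial functions,
with the same hypotheses and the same range of parameters.

\subsubsection*{Total functions.}
Call $F$ \emph{XOR-reducible} if it factors as $F(x,y)=f(x)g(y)$ with
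$\pm1$-valued $f$ and $g$. Such functions have to be excluded, since two bits
of communication compute the XOR of any number of copies.

\begin{theorem}[XOR lemma; {\cite[Thm.~1.3]{She26}}]\label{main:total}
If $F\colon\Xcal\times\Ycal\to\{-1,1\}$ is not XOR-reducible, then for all
$n\geq1$ and $\epsilon\in[0,1/3]$,
\[
  \frac n{8000}\IC_{\epsilon/n}(F)\leq\IC_\epsilon(F^{\oplus n})
  \leq n\IC_{\epsilon/n}(F).
\]
\end{theorem}

\subsubsection*{Partial functions.}
A partial function takes the value $*$ on inputs where no answer is required.
Here the right single-copy measure is $\SIC$, the information complexity of
protocols in which each party ends with a private sign and the answer is the
product of the two signs.

\begin{theorem}[XOR characterization; {\cite[Thm.~1.6]{She26}}]
\label{main:partial}
For all $F\colon\Xcal\times\Ycal\to\{-1,1,*\}$, $n\geq1$, and
$\epsilon\in[0,1/3]$,
\[
  \frac{\IC_\epsilon(F)+n\SIC_{\epsilon/n}(F)}{1231}
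  \leq\IC_\epsilon(F^{\oplus n})
  \leq25\IC_\epsilon(F)+n\SIC_{\epsilon/n}(F).
\]
\end{theorem}

The accompanying theorem for $F^n$, the problem of reporting all $n$ answers,
comes with no extra work.

\begin{theorem}[Direct sum theorem; {\cite[Thms.~1.1 and~1.4]{She26}}]
\label{main:ds}
For all $F\colon\Xcal\times\Ycal\to\{-1,1,*\}$, $n\geq1$, and
$\epsilon\in[0,1/3]$,
\[
  \frac n{500}\IC_{\epsilon/n}(F)\leq\IC_\epsilon(F^n)
  \leq n\IC_{\epsilon/n}(F).
\]
\end{theorem}

The constants are not optimized, although they improve on those
in~\cite{She26}. That paper also proves separate theorems in which the error
is averaged over one fixed input distribution. We do not reprove those.

\subsection{Previous work}\label{subsec:previous}

Bar-Yossef et al.~\cite{BYJKS04} and Barak et al.~\cite{BBCR10} showed how to
hide a single instance in a random coordinate of an $n$-instance protocol.
This embedding divides the information cost by $n$ but leaves the error as it
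was. Building on Yu~\cite{Yu22}, Sawettamalya and Yu~\cite{SY25} reduced the
error as well, by repeatedly splitting the instances into halves. Their bound
loses an additive term that grows with the input length.

Sherstov~\cite{She26} removed this loss. For total functions, he keeps the
recursive splitting and attaches a fallback protocol to every level of the
recursion. He obtains the fallbacks from one application of the minimax
theorem and finishes with a second application, a majority vote, and a
spectral bound for inner product. For partial functions, he adds a grouping
argument, the multiplicativity of margin under tensor products, the
discrepancy bound of Braverman and Weinstein~\cite{BW16}, and a weighted
version of hyperplane rounding.

Our proof uses no result from these papers as a black box, but it borrows
several ideas.
\begin{itemize}
\item The conditional expectations in Lemma~\ref{lem:estimates} and their
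telescoping sum are the one-dimensional case of a calculation
in~\cite[Lem.~6.8]{She26}, where they are one part of the proof of the
distributional XOR lemma. The conditional independence behind them is due to
Yu~\cite{Yu22}. Variances are also telescoped in work on gap
majority~\cite{SY26,Wan26}.
\item Trading an $n$-fold smaller error for a constant probability of
aborting is an idea of Molinaro, Woodruff, and Yaroslavtsev~\cite{MWY13}. It
underlies the strong direct sum theorem and XOR lemma for query
complexity~\cite{BB19,BKLS20}.
\item Adding a multiple of the error to the information cost comes from
Braverman's minimax theorem~\cite{Bra15}. Running an optimal protocol for this
combined cost as a fallback appears in~\cite[Sec.~5.1]{She26}.
\item The protocol in Lemma~\ref{lem:handshake} is a discrete version of the
buzzer protocol for AND of Braverman, Garg, Pankratov, and
Weinstein~\cite{BGPW13}.
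\end{itemize}
What we contribute is the observation that the telescoping sum and a restart
already give the worst-case theorems, together with the quadratic information
bound of Lemma~\ref{lem:handshake}.

\subsection{Our approach}\label{subsec:approach}

\subsubsection*{Total functions.}
Take a protocol for $F^{\oplus n}$ and embed the input $(x,y)$ in a random
coordinate $j$. When the protocol ends, Alice computes her conditional
expectation $a$ of the XOR of the first $j$ answers, and Bob computes his
conditional expectation $b$ of the XOR of the first $j-1$ answers. Up to sign,
$F(x,y)a-b$ is the $j$th increment of a martingale of variance $O(\epsilon)$.
Its mean square is therefore $O(\epsilon/n)$. The guess
$F(x,y)=\sgn a\cdot\sgn b$ is thus very rarely wrong when $|b|\geq1/2$, and
Bob can see whether this condition holds. It usually does. When it does not,
the parties abort and start over.

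\subsubsection*{Partial functions.}
With split outputs, the two signs need not be sent. The only remaining
overhead is the bit with which Bob announces an abort. We replace it by a
gradual exchange, the \emph{handshake}, whose information cost is
$O((|a|-|b|)^2)$. By the same martingale bound, this is $O(\epsilon/n)$ on
average.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard. We include the short proofs so that
the paper can be read on its own.

\subsection{Protocols and information complexity}

A \emph{communication problem} is a map
$F\colon\Xcal\times\Ycal\to\{-1,1,*\}$, with $\Xcal$ and $\Ycal$ finite, whose
set of \emph{legal inputs} $\dom F=F^{-1}(\{-1,1\})$ is nonempty. An input to
$F^{\oplus n}$ or $F^n$ is legal if each of its $n$ coordinate pairs is. Input
distributions are always supported on legal inputs, and have \emph{full
support} if every legal input has positive probability. We write $h$ for binary
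entropy and set $\sgn0=1$.

Protocols use public and private randomness, and have finite depth for each
value of the public randomness $R$. Quantities conditioned on $R$ are computed
for each value of $R$ and then averaged. We call $T=(R,M)$ the \emph{public
view}. An output is \emph{announced} if it is a function of $T$. It is
\emph{split} if it is the product of two signs, one computed by each party and
neither one sent. Write $\err_\mu(\pi,F)$ for the error probability under
$\mu$, and put $\IC(\pi)=\max_\mu\IC(\pi,\mu)$. Then $\IC_\epsilon(F)$ is the
infimum of $\IC(\pi)$ over the protocols with announced outputs that err with
probability at most $\epsilon$ on each legal input, and $\SIC_\epsilon(F)$ is
the same infimum for split outputs. Clearly
$\SIC_\epsilon(F)\leq\IC_\epsilon(F)$.

The \emph{rectangle property} says that, for each value of $R$, the
probability of a given transcript on input $(x,y)$ is a function of $x$ times
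a function of $y$.

\subsection{Protocol composition}

Suppose that the parties run $\pi$ and then run, with fresh randomness, a
protocol $\rho_T$ chosen according to the public view $T$ of $\pi$. Let
$\mu_T$ be the distribution of the input given $T$. By the chain rule, the
total cost under $\mu$ is
\begin{equation}\label{eq:chain}
  \IC(\pi,\mu)+\Exp\IC(\rho_T,\mu_T).
\end{equation}
Hence an extra bit costs at most $1$, and running $\rho$ costs at most
$\IC(\rho)$. The latter also holds when $\rho$ is run on one coordinate
$(X_i,Y_i)$ of a longer input, because then
$I(M;X\mid Y,R)\leq I(M;X_i\mid Y_i,R)$, and symmetrically.

\begin{fact}\label{fact:majority}
If $\pi$ has an announced Boolean output and worst-case error at most
$\epsilon\leq1/3$, then the majority of $81$ independent runs has worst-case
error at most $\epsilon/100$ and cost at most $81\IC(\pi)$.
\end{fact}

\begin{proof}
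Let $p\leq\epsilon$ be the error on a given input. There are $4^{40}$ patterns
with at least $41$ wrong runs, each of probability at most $p^{41}(1-p)^{40}$.
Their total is at most $\epsilon(8/9)^{40}\leq\epsilon/100$.
\end{proof}

Call $F$ \emph{trivial} if it is constant on the legal inputs of each row and
of each column.

\begin{fact}\label{fact:routine}
Let $F$ be a communication problem, $n\geq1$, and $\epsilon\in[0,1/3]$.
\begin{enumerate}
\item $\IC_\epsilon(F)\leq\IC_\epsilon(F^{\oplus n})\leq\IC_\epsilon(F^n)
\leq n\IC_{\epsilon/n}(F)$.
\item $\IC_\epsilon(F^{\oplus n})\leq n\SIC_{\epsilon/n}(F)+2$.
\item If $F$ is trivial, then $\IC_0(F)=0$. Otherwise,
$\IC_\epsilon(F^n)\geq0.08n$.
\end{enumerate}
\end{fact}

\begin{proof}
The three inequalities in (i) follow, respectively, by fixing $n-1$
coordinates to a legal input, by multiplying the $n$ answers, and by solving
the coordinates separately. For (ii), solve the coordinates separately with
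split outputs, and let each party send the product of his or her signs.

If $F$ is trivial, then Alice can announce the answer, which Bob already
knows, at no cost. Otherwise, say that $F(x,y_0)=1$ and $F(x,y_1)=-1$. Give
Alice $(x,\dots,x)$ and give Bob a uniformly random $Y\in\{y_0,y_1\}^n$. The
output of a protocol for $F^n$ predicts each $Y_i$ with error at most $1/3$.
By Fano's inequality, the cost is
$n-H(Y\mid T)\geq(1-h(1/3))n\geq0.08n$.
\end{proof}

\subsection{The minimax theorem}

We use the following special case of Fan's theorem~\cite[Thm.~2]{Fan53}: if
$\mathcal L$ is a nonempty convex set of continuous concave functions on a
compact convex set $P\subseteq\mathbb R^d$, then
$\inf_{\ell\in\mathcal L}\max_{\mu\in P}\ell(\mu)
=\max_{\mu\in P}\inf_{\ell\in\mathcal L}\ell(\mu)$.

\begin{fact}[cf.~\cite{Bra15}]\label{fact:minimax}
Let $\Ccal$ be a nonempty class of protocols for $F$ that is closed under
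finite public mixtures. Let $\beta\geq0$, and put
$L(\rho,\mu)=\IC(\rho,\mu)+\beta\err_\mu(\rho,F)$. Then
\[
  \inf_{\rho\in\Ccal}\max_\mu L(\rho,\mu)
  =\sup_{\mu\text{ of full support}}\ \inf_{\rho\in\Ccal}L(\rho,\mu).
\]
\end{fact}

\begin{proof}
For each value of $R$, the cost is $H(M\mid X)+H(M\mid Y)-2H(M\mid X,Y)$. The
first two terms are continuous and concave in $\mu$, and the third is linear.
The cost is bounded by $\log_2|\Xcal\times\Ycal|$, so its average over $R$ is
continuous and concave too. The error is linear in $\mu$, and public mixtures
average $L$. Fan's theorem therefore equates the left-hand side with
$\max_\mu w(\mu)$, where $w(\mu)=\inf_\rho L(\rho,\mu)$. Since $w$ is concave
and nonnegative, $w((1-s)\mu+s\nu)\geq(1-s)w(\mu)$ for $0<s<1$. Taking $\nu$
uniform on $\dom F$ and $s\to0$ shows that distributions of full support
approach the maximum.
\end{proof}

\section{Total functions}\label{sec:total}

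This section proves Theorems~\ref{main:total} and~\ref{main:ds}. The two
lemmas that do the work hold for partial functions as well, and we will use
them again in Section~\ref{sec:partial}.

\subsection{The standard embedding and a martingale}

\begin{lemma}\label{lem:estimates}
Let $\pi$ be a protocol for $F^{\oplus n}$ with announced output and
worst-case error at most $\epsilon\leq1/3$, and put $I=\IC(\pi)$. For every
input distribution $\mu$ for $F$, there is a protocol $\sigma$ on a single
input $(x,y)$ with the following properties. At its end, Alice holds
$a\in[-1,1]$ and Bob holds $b\in[-1,1]$, each determined by that party's input
and the public view. When $(x,y)\sim\mu$,
\begin{align}
  &\IC(\sigma,\mu)\leq\frac{81I}n,\label{eq:cost}\\
  &\Exp\bigl[(F(x,y)a-b)^2\bigr]\leq\frac\epsilon{25n},\label{eq:close}\\
  &\min\{\Exp a^2,\Exp b^2\}\geq1-\frac\epsilon{25}.\label{eq:large}
\end{align}
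\end{lemma}

\begin{proof}
Let $\pi'$ be the majority of $81$ runs of $\pi$, as in
Fact~\ref{fact:majority}. Run $\pi'$ on $(X,Y)\sim\mu^n$, and let $T=(R,M)$ be
its public view and $Z$ its output. Put $B_i=F(X_i,Y_i)$ and, for
$0\leq j\leq n$,
\[
  \zeta_j=\Exp[B_1\cdots B_j\mid X,Y_{>j},T].
\]
By the rectangle property, the conditional probability of $Y_{\leq j}=y_{\leq j}$
given $(X,Y_{>j},T)$ is proportional to
$q_T(y_{\leq j},Y_{>j})\prod_{i\leq j}\mu(X_i,y_i)$, for some function $q_T$.
This does not involve $X_{>j}$. Hence
\begin{equation}\label{eq:local}
  \zeta_j\text{ is a function of }(X_{\leq j},Y_{>j},T).
\end{equation}
We set this function to $0$ on arguments that have probability zero.

The protocol $\sigma$ is the standard embedding. The parties publicly choose a
uniformly random $j\in\{1,\dots,n\}$, publicly sample $X_{<j}$ and $Y_{>j}$,
and set $(X_j,Y_j)=(x,y)$. Alice privately samples $X_{>j}$ given $Y_{>j}$,
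and Bob privately samples $Y_{<j}$ given $X_{<j}$, all according to $\mu^n$.
They then run $\pi'$ on $(X,Y)$. By~\eqref{eq:local}, Alice can compute
$a=\zeta_j$ and Bob can compute $b=\zeta_{j-1}$. If $(x,y)\sim\mu$, then
$(X,Y,T)$ has the distribution of the previous paragraph for every value
of~$j$.

For a fixed $j$, the cost of $\sigma$ is
\begin{align*}
  &I(M;X_j\mid X_{<j},Y_{\geq j},R)+I(M;Y_j\mid X_{\leq j},Y_{>j},R)\\
  &\qquad\leq I(M;X_j\mid X_{<j},Y,R)+I(M;Y_j\mid X,Y_{>j},R).
\end{align*}
The inequality holds because $Y_{<j}$ is independent of $X_j$ given
$(X_{<j},Y_{\geq j},R)$, and $X_{>j}$ is independent of $Y_j$ given
$(X_{\leq j},Y_{>j},R)$. By the chain rule, the right-hand sides sum over $j$
to $\IC(\pi',\mu^n)\leq81I$. This proves~\eqref{eq:cost}.

Now let $S=ZB_1\cdots B_n$, which is $1$ if $\pi'$ is correct and $-1$
otherwise. Thus $\Exp S\geq1-\epsilon/50$. The variables
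\[
  m_j=\Exp[S\mid X,Y_{>j},T]=ZB_{j+1}\cdots B_n\,\zeta_j,
  \qquad j=n,n-1,\dots,0,
\]
form a martingale that ends at $m_0=S$. By Jensen's inequality,
\[
  \Exp\zeta_j^2=\Exp m_j^2\geq(\Exp S)^2\geq1-\frac\epsilon{25}
\]
for every $j$, which proves~\eqref{eq:large}. Moreover,
$|m_j-m_{j-1}|=|B_j\zeta_j-\zeta_{j-1}|$. Since martingale increments are
orthogonal,
\[
  \sum_{j=1}^n\Exp\bigl[(B_j\zeta_j-\zeta_{j-1})^2\bigr]
  =\Exp m_0^2-\Exp m_n^2\leq\frac\epsilon{25}.
\]
Dividing by $n$ gives~\eqref{eq:close}.
\end{proof}

The parties will guess that $F(x,y)=\sgn a\cdot\sgn b$. The key point is that
\begin{equation}\label{eq:wrong}
  \sgn a\cdot\sgn b\neq F(x,y)
  \quad\Longrightarrow\quad
  |F(x,y)a-b|=|a|+|b|.
\end{equation}
In view of~\eqref{eq:close}, a wrong guess is very unlikely unless $a$ and $b$
are both small.

\subsection{Error reduction by starting over}

\begin{definition}
A \emph{trial} for $F$ is a protocol whose public view determines a verdict,
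\emph{accept} or \emph{abort}, and which produces an output when it accepts.
It is a \emph{$(J,\gamma,\delta)$-trial under $\mu$} if, under $\mu$, its
information cost is at most $J$, it accepts with probability at least
$\gamma$, and it accepts with a wrong output with probability at
most~$\delta$.
\end{definition}

After an abort, the input has a new distribution, and the parties face the
original problem again. We capture this with a fixed-point inequality.

\begin{lemma}\label{lem:retry}
Let $J,\gamma>0$ and $\delta\geq0$. If $F$ has a $(J,\gamma,\delta)$-trial
with announced output under every distribution of full support, then
\[
  \IC_{3\delta/\gamma}(F)\leq\frac{3J}\gamma.
\]
The same holds for split outputs, with $\SIC$ in place of $\IC$.
\end{lemma}

\begin{proof}
Fix either output convention. If $\delta>0$, let $\Ccal$ consist of all
protocols for $F$, and put $\beta=J/\delta$. If $\delta=0$, let $\Ccal$
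consist of those that never err on a legal input, and put $\beta=0$. Define
$L$ as in Fact~\ref{fact:minimax}, and let
\[
  W=\inf_{\rho\in\Ccal}\max_\mu L(\rho,\mu).
\]
This is finite, because the parties can exchange their inputs.

Fix $\eta>0$ and $\rho\in\Ccal$ with $\max_\mu L(\rho,\mu)\leq W+\eta$. Given
$\mu$ of full support, let $\rho'$ run the trial for $\mu$ and, if it aborts,
run $\rho$. Then $\rho'\in\Ccal$. Indeed, when $\delta=0$, full support ensures
that the trial never accepts wrongly on any legal input. Let $T$ be the public
view of the trial. By~\eqref{eq:chain},
\[
  L(\rho',\mu)\leq J+\beta\delta
     +\Exp\bigl[\mathbf 1_{\text{abort}}\,L(\rho,\mu_T)\bigr]
  \leq2J+(1-\gamma)(W+\eta).
\]
As $\mu$ was arbitrary, Fact~\ref{fact:minimax} gives
$W\leq2J+(1-\gamma)(W+\eta)$. Letting $\eta\to0$, we obtain $W\leq2J/\gamma$.

Hence some $\rho^*\in\Ccal$ has $L(\rho^*,\mu)\leq3J/\gamma$ for all $\mu$.
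In particular, $\IC(\rho^*)\leq3J/\gamma$. If $\delta>0$, taking $\mu$ to be a
point mass shows that $\rho^*$ errs on each legal input with probability at
most $3J/(\gamma\beta)=3\delta/\gamma$. If $\delta=0$, it never errs.
\end{proof}

The two lemmas combine to give an XOR lemma with a constant additive loss.

\begin{theorem}\label{thm:additive}
For every communication problem $F$, all $n\geq1$, and all
$\epsilon\in[0,1/3]$,
\[
  \IC_{\epsilon/n}(F)\leq\frac{324}n\IC_\epsilon(F^{\oplus n})+12.
\]
\end{theorem}

\begin{proof}
Let $\pi$ and $I$ be as in Lemma~\ref{lem:estimates}. Given $\mu$, consider the
following trial. The parties run $\sigma$ and exchange $\sgn a$ and $\sgn b$,
whose product is the output. Bob then says ``accept'' if $|b|\geq1/2$ and
``abort'' otherwise.

By~\eqref{eq:cost}, the cost is at most $J=81I/n+3$. By~\eqref{eq:large} and
Markov's inequality, the trial aborts with probability at most
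$\frac43\Exp[1-b^2]<\frac14$. By~\eqref{eq:wrong}, it accepts wrongly only if
$(F(x,y)a-b)^2\geq1/4$, and by~\eqref{eq:close} this has probability at most
$\delta=4\epsilon/(25n)$. Lemma~\ref{lem:retry} with $\gamma=3/4$ gives
$\IC_{4\delta}(F)\leq4J$, where $4\delta\leq\epsilon/n$. Now take the infimum
over $\pi$.
\end{proof}

\subsection{Main results on total functions}

To absorb the additive constant, it is enough to know that the $n$-copy
problem costs $\Omega(n)$ bits. For the direct sum, we know this already.

\begin{proof}[Proof of Theorem~\ref{main:ds}]
The upper bound is Fact~\ref{fact:routine}(i). For trivial $F$, all three
quantities vanish. Otherwise, Fact~\ref{fact:routine}(iii) gives
$12\leq150\IC_\epsilon(F^n)/n$. Together with Theorem~\ref{thm:additive} and
Fact~\ref{fact:routine}(i), this yields
$\IC_{\epsilon/n}(F)\leq474\IC_\epsilon(F^n)/n$.
\end{proof}

For the XOR, the linear bound follows from Lemma~\ref{lem:estimates} by the
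four-cycle argument familiar from the CHSH inequality~\cite{CHSH69}.

\begin{lemma}\label{lem:linear}
If $F$ is total and not XOR-reducible, then
$\IC_\epsilon(F^{\oplus n})\geq n/630$ for all $n\geq1$ and
$\epsilon\in[0,1/3]$.
\end{lemma}

\begin{proof}
Fix any $(x_0,y_0)$. The identity $F(x,y)=F(x,y_0)F(x_0,y_0)F(x_0,y)$ must fail
at some $(x_1,y_1)$, since $F$ is not XOR-reducible. Then $x_0\neq x_1$,
$y_0\neq y_1$, and the four values $F_{uv}=F(x_u,y_v)$ multiply to $-1$. Apply
Lemma~\ref{lem:estimates} to any admissible $\pi$, with $\mu$ uniform on these
four inputs.

By the rectangle property, $x$ and $y$ remain independent given the public
view $t$ of $\sigma$. So $\IC(\sigma,\mu)$ is the average over $t$ of
$2-H(x\mid t)-H(y\mid t)$. Call $t$ \emph{skewed} if it gives one of
$x_0,x_1,y_0,y_1$ conditional probability below $1/4$. For such $t$, the
averaged quantity is at least $1-h(1/4)>1/6$. By~\eqref{eq:cost}, the view is
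skewed with probability at most $486I/n$.

Fix a view $t$ that is not skewed, so that each of the four inputs has
conditional probability at least $1/16$. Let $a_u$ and $b_v$ be the values of
$a$ and $b$ on $x_u$ and $y_v$, and put $e_{uv}=|F_{uv}a_u-b_v|$. The triangle
inequality gives $|b_0-F_{u0}F_{u1}b_1|\leq e_{u0}+e_{u1}$ for $u=0,1$. The
sign $F_{u0}F_{u1}$ is different for the two values of $u$, so
\[
  2\max\{|b_0|,|b_1|\}=|b_0-b_1|+|b_0+b_1|\leq\sum_{u,v}e_{uv}.
\]
By the Cauchy--Schwarz inequality,
$b^2\leq\sum_{u,v}e_{uv}^2\leq16\Exp[(F(x,y)a-b)^2\mid t]$. For skewed views we
use $b^2\leq1$. Averaging over $t$ and applying~\eqref{eq:close}
and~\eqref{eq:large}, we obtain
\[
  \frac{74}{75}\leq\Exp b^2\leq\frac{486I}n+\frac{16}{75},
\]
whence $I\geq n/630$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:total}]
The upper bound is Fact~\ref{fact:routine}(i). By Theorem~\ref{thm:additive}
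and Lemma~\ref{lem:linear},
\[
  \IC_{\epsilon/n}(F)\leq\frac{324+12\cdot630}n\IC_\epsilon(F^{\oplus n})
  \leq\frac{8000}n\IC_\epsilon(F^{\oplus n}).\qedhere
\]
\end{proof}

\section{Partial functions}\label{sec:partial}

For a partial function, $\IC_\epsilon(F^{\oplus n})$ can be bounded by a
constant even outside the XOR-reducible case~\cite[Thm.~1.5]{She26}. We
therefore cannot afford the three extra bits in the proof of
Theorem~\ref{thm:additive}. Two of them disappear with split outputs. This
section deals with the third, the verdict.

\subsection{The handshake}

We want a verdict that accepts with constant probability when $|a|$ and $|b|$
are large, almost never accepts when they are small, and reveals little when
they are close. The idea is to let each party withdraw at a random time, whose
distribution varies smoothly with that party's number.

\begin{lemma}\label{lem:handshake}
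Let $a,b\in[-1,1]$ be functions of Alice's input and Bob's input,
respectively, and let $\eta>0$. There is a protocol that ends with a public
verdict such that, on every input,
\[
  \frac{a^2b^2}4\leq\Prob[\text{accept}]\leq a^2b^2+\eta,
\]
and whose information cost under every input distribution is at most
$5\Exp[(|a|-|b|)^2]$.
\end{lemma}

\begin{proof}
We may assume that $a,b\geq0$. For $z\in[0,1]$, define
\[
  s_k(z)=\frac{z^2+4^{-k}}{z^2+1}\quad(k\geq0),\qquad
  \lambda_k(z)=1-\frac{s_k(z)}{s_{k-1}(z)}
   =\frac{3\cdot4^{-k}}{z^2+4^{1-k}}\quad(k\geq1).
\]
Note that $s_0=1$ and $0<\lambda_k<1$. Choose $K\geq1$ with
$3\cdot4^{-K}\leq\eta$. In round $k=1,\dots,K$, each party sends one bit,
``stop'' or ``go.'' Alice says ``stop'' with probability $\lambda_k(a)$, and
Bob, ignoring her bit, says ``stop'' with probability $\lambda_k(b)$. The
protocol aborts after the first round in which someone says ``stop,'' and
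accepts if there is no such round.

Round $k$ is reached with probability $s_{k-1}(a)s_{k-1}(b)$, and the protocol
accepts with probability $s_K(a)s_K(b)$. Since
$z^2/2\leq s_K(z)\leq z^2+4^{-K}$, the bounds on acceptance follow.

We compute the cost in nats, one message at a time. Write $\KL(p\,\|\,q)$ for
the relative entropy between bits of biases $p$ and $q$. Conditional mutual
information is at most the expected relative entropy to any reference
distribution that depends only on the conditioning variables. For Alice's bit
in round $k$, take the reference bias $\lambda_k(b)$, which Bob knows. Given
the preceding transcript, this bit then costs at most the conditional
expectation of $\KL(\lambda_k(a)\,\|\,\lambda_k(b))$. The same holds for Bob's
bit with $a$ and $b$ interchanged. Because
\[
  \KL(p\,\|\,q)+\KL(q\,\|\,p)=(p-q)\ln\frac{p/(1-p)}{q/(1-q)}
  \qquad\text{and}\qquad
  \frac{\lambda_k(z)}{1-\lambda_k(z)}=\frac{3\cdot4^{-k}}{z^2+4^{-k}},
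\]
round $k$ costs at most the expectation, over the input, of
\begin{align*}
  &s_{k-1}(a)s_{k-1}(b)\,\bigl(\lambda_k(a)-\lambda_k(b)\bigr)
     \ln\frac{b^2+4^{-k}}{a^2+4^{-k}}\\
  &\qquad=3\cdot4^{-k}\cdot\frac{b^2-a^2}{(1+a^2)(1+b^2)}
     \cdot\ln\frac{b^2+4^{-k}}{a^2+4^{-k}}
  \;\leq\;3\cdot2^{-k}(a-b)^2.
\end{align*}
For the last step, the middle factor is at most $|a-b|$ in absolute value,
because $a+b\leq(1+a^2)(1+b^2)$. The logarithm is at most $2^k|a-b|$ in
absolute value, because $z\mapsto\ln(z^2+4^{-k})$ has derivative
$2z/(z^2+4^{-k})\in[0,2^k]$. Summing over $k$, the cost is at most
$3\Exp[(a-b)^2]$ nats, and $3/\ln2<5$.
\end{proof}

\subsection{Extraction and the characterization}

Substituting the handshake for Bob's verdict removes the additive loss.

\begin{theorem}\label{thm:extraction}
For every communication problem $F$, all $n\geq1$, and all
$\epsilon\in[0,1/3]$,
\[
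  \SIC_{\epsilon/n}(F)\leq\frac{1230}n\IC_\epsilon(F^{\oplus n}).
\]
\end{theorem}

\begin{proof}
If $F$ is trivial, then the left-hand side is zero. Otherwise, let $\pi$ and
$I$ be as in Lemma~\ref{lem:estimates}. By Fact~\ref{fact:routine},
$I\geq\IC_\epsilon(F)\geq0.08$. Given $\mu$, consider the trial that runs
$\sigma$ and then the handshake on $a$ and $b$, with a parameter $\eta$ to be
chosen below. Its split output consists of the signs $\sgn a$ and $\sgn b$.

Once the public view of $\sigma$ is fixed, $a$ and $b$ are functions of the
respective inputs, so Lemma~\ref{lem:handshake} applies. Since
$\bigl||a|-|b|\bigr|\leq|F(x,y)a-b|$, it follows from~\eqref{eq:chain},
\eqref{eq:cost}, and~\eqref{eq:close} that the trial costs at most
\[
  \frac{81I}n+\frac{5\epsilon}{25n}\leq\frac{81I}n+\frac1{15n}
  \leq\frac{82I}n.
\]
Since $a^2b^2\geq a^2+b^2-1$, the trial accepts with probability at least
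$\frac14(1-\frac2{75})>\frac15$, by~\eqref{eq:large}.

If the output is wrong, then~\eqref{eq:wrong} gives
$a^2b^2\leq|ab|\leq(F(x,y)a-b)^2/4$. By~\eqref{eq:close}, the trial therefore
accepts wrongly with probability at most $\epsilon/(100n)+\eta$. For
$\epsilon>0$, take $\eta=\epsilon/(100n)$. For $\epsilon=0$, any $\eta$ will
do: \eqref{eq:close} and~\eqref{eq:large} force $b=F(x,y)a=\pm1$ almost
surely, so the output is never wrong.

In both cases we have an $(82I/n,\,1/5,\,\epsilon/(50n))$-trial under $\mu$.
Lemma~\ref{lem:retry} gives $\SIC_{0.3\epsilon/n}(F)\leq1230I/n$, and taking the
infimum over $\pi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:partial}]
The lower bound is the sum of Theorem~\ref{thm:extraction}, multiplied by $n$,
and the inequality $\IC_\epsilon(F)\leq\IC_\epsilon(F^{\oplus n})$ of
Fact~\ref{fact:routine}(i). For the upper bound, if $F$ is trivial, then
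$\IC_\epsilon(F^{\oplus n})=0$ by Fact~\ref{fact:routine}(i) and~(iii).
Otherwise, Fact~\ref{fact:routine}(iii) gives $2\leq25\IC_\epsilon(F)$, and the
bound follows from Fact~\ref{fact:routine}(ii).
\end{proof}

\end{document}
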